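\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Competition with two free boundaries]{Spreading speed and asymptotic shape for the diffusive competition model with two free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two Lotka--Volterra competitors that invade $\R^N$, $N\ge2$, each through its own Stefan free boundary, with no symmetry assumption. For all competition coefficients, and all pairs of growth rates outside two Lipschitz curves, either both species vanish or one encircles the other. In the second case the occupied region is asymptotically a ball that expands at the semi-wave speed of the outer species. When one competitor is superior we determine, outside one more curve, the long-time behavior and the spreading speeds of both species. We also prove the conjecture of Du and Wu that, in the radial problem, two spreading fronts can stay a bounded distance apart only at an exceptional parameter value.
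\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to find how fast, and in what shape, two competing species spread when they invade empty space at the same time. The model is
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-d_1\Delta u=f_1(u,v):=u(a_1-b_1u-c_1v), & t>0,\ x\in\Omega_1(t),\\
v_t-d_2\Delta v=f_2(u,v):=v(a_2-b_2u-c_2v), & t>0,\ x\in\Omega_2(t),\\
u=0,\quad u_t=\mu_1|\nabla u|^2, & t>0,\ x\in\partial\Omega_1(t),\\
v=0,\quad v_t=\mu_2|\nabla v|^2, & t>0,\ x\in\partial\Omega_2(t),\\
u(0,x)=u_0(x),\quad v(0,x)=v_0(x), & x\in\R^N.
\end{array}\right.
\end{equation}
All the constants are positive. The ranges $\Omega_1(t)=\{u(t,\cdot)>0\}$ and $\Omega_2(t)=\{v(t,\cdot)>0\}$ are unknown, and each density is zero outside its range. We assume that
\begin{equation}\label{data}
\left\{\begin{array}{l}
u_0,v_0\ge0 \text{ are Lipschitz, compactly supported and not identically zero},\\
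\Omega_1(0)\text{ and }\Omega_2(0)\text{ satisfy the interior ball condition}.
\end{array}\right.
\end{equation}
The initial ranges need not be connected, and they may overlap or not. Since the free boundaries can become singular, \eqref{P} is understood in the weak sense described in Section 2. We write
\[
K_1=\frac{a_1}{b_1},\quad K_2=\frac{a_2}{c_2},\quad R_i(t)=\sup_{x\in\Omega_i(t)}|x|,\quad \sigma_i=\limsup_{t\to\infty}\frac{R_i(t)}t .
\]
We say that $u$ \emph{vanishes} if $R_1$ is bounded and $u(t,\cdot)\to0$ uniformly, and likewise for $v$.

For a single species the model goes back to Du and Lin \cite{DL}. If $v\equiv0$ and $u$ spreads, its speed is the unique $k_1>0$ for which
\[
k_1\psi'-d_1\psi''=\psi(a_1-b_1\psi)\ \ (\xi>0),\quad \psi(0)=0,\quad\psi(\infty)=K_1,\quad\mu_1\psi'(0)=k_1
\]
has a positive solution \cite{BDK,DG1}. We denote by $k_2$ the corresponding speed of $v$. Without symmetry, the range of a single spreading species is asymptotically a ball \cite{DG2,DMW}.

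A precise speed for a system was first found by Du, Wang and Zhou \cite{DWZ}. They treated the radial model of \cite{DL2}, in which $v$ is a native species occupying all of $\R^N$ and $u$ is the superior competitor:
\begin{equation}\label{sup}
\frac{a_1}{a_2}>\max\left\{\frac{b_1}{b_2},\frac{c_1}{c_2}\right\}.
\end{equation}
They showed that there is a unique $s_*>0$, depending continuously on the parameters, for which the semi-wave problem
\begin{equation}\label{sw}
\left\{\begin{array}{l}
s_*\psi'-d_1\psi''=f_1(\psi,\vp)\ \ (\xi>0),\qquad s_*\vp'-d_2\vp''=f_2(\psi,\vp)\ \ (\xi\in\R),\\
\psi=0\ \ (\xi\le0),\quad\psi'>0\ \ (\xi\ge0),\quad\psi(\infty)=K_1,\quad\mu_1\psi'(0)=s_*,\\
\vp(-\infty)=K_2,\quad\vp'<0,\quad\vp(\infty)=0
\end{array}\right.
\end{equation}
has a solution, and that $s_*$ is the speed of a successful invasion. See \cite{WND} for weak competition.

Problem \eqref{P} is among the systems whose speeds are listed as unknown in \cite{DWZ}. It was introduced in one dimension by Guo and Wu \cite{GW}; see also \cite{LHW,Wu}. In the radial setting, under \eqref{sup} and $s_*<k_2$, Du and Wu \cite{DW1} found data for which $v$ escapes at speed $k_2$ while $u$ follows at speed $s_*$. This is called chase-and-run coexistence. The simulations of Khan, Liu, Schaerf and Du \cite{KLSD} showed only four outcomes: vanishing of both species, vanishing of $u$ alone, vanishing of $v$ alone, and chase-and-run. They also indicated that non-radial ranges become round. Du and Wu \cite{DW2} then proved that radial solutions have exactly one further type of behavior, in which
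\begin{equation}\label{lock}
R_1(t)\to\infty\quad\text{and}\quad\sup_{t>0}|R_1(t)-R_2(t)|<\infty .
\end{equation}
We call such solutions \emph{locked}. They conjectured that locking happens only at an exceptional value of a parameter.

To our knowledge this conjecture has remained open, and there is no general result on speeds or shapes for \eqref{P} without symmetry. The reflection argument that controls a single free boundary in \cite{DMW} is incompatible with the competitive order. Nothing obvious prevents the two species from leading in different directions, or from forming thin fingers. We show that for almost all growth rates neither affects the large-scale shape of the occupied region.

Fix the initial data and all parameters except $a=(a_1,a_2)$. Write
\[
a\prec\tilde a\quad\text{if}\quad a_1<\tilde a_1\ \text{ and }\ a_2>\tilde a_2 .
\]
A set $E\subset(0,\infty)^2$ is \emph{thin} if it contains no pair $a\prec\tilde a$. On a thin set, $a_1-a_2$ is a $1$-Lipschitz function of $a_1+a_2$. Hence a thin set lies on a Lipschitz curve, is nowhere dense and has measure zero. It meets each line of negative slope at most once.

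Our main result places no restriction on the competition coefficients.

\begin{theo}\label{A}
Let $N\ge2$ and let \eqref{data} hold. There are thin sets $E_1,E_2$ such that, for every $a\notin E_1\cup E_2$, exactly one of the following holds.
\begin{itemize}
\item[(O)] Both species vanish.
\item[(U)] {\rm($u$ encircles $v$)} $\lim_{t\to\infty}R_1(t)/t=k_1>\sigma_2$, and for every $\ep>0$, $u\to K_1$ uniformly in $\{(\sigma_2+\ep)t\le|x|\le(k_1-\ep)t\}$.
\item[(V)] {\rm($v$ encircles $u$)} $\lim_{t\to\infty}R_2(t)/t=k_2>\sigma_1$, and for every $\ep>0$, $v\to K_2$ uniformly in $\{(\sigma_1+\ep)t\le|x|\le(k_2-\ep)t\}$.
\end{itemize}
\end{theo}

Ranges never shrink. So in case (U) the set $t^{-1}\Omega_1(t)$ converges in the Hausdorff distance to the ball of radius $k_1$, and similarly in case (V). Under \eqref{sup} we can also describe what happens inside.

\begin{theo}\label{B}
Let $N\ge2$ and let \eqref{data} hold. There is a third thin set $E_3$ such that, for every $a\notin E_1\cup E_2\cup E_3$ satisfying \eqref{sup}, exactly one of the following holds. The limits of $u$ and $v$ are uniform, and $\ep>0$ is arbitrary.
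\begin{itemize}
\item[(i)] Both species vanish.
\item[(ii)] $u$ vanishes, $R_2(t)/t\to k_2$, and $v\to K_2$ in $\{|x|\le(k_2-\ep)t\}$.
\item[(iii)] $v$ vanishes, $R_1(t)/t\to k_1$, and $u\to K_1$ in $\{|x|\le(k_1-\ep)t\}$.
\item[(iv)] $s_*<k_2$, $R_1(t)/t\to s_*$, $R_2(t)/t\to k_2$, and
\[
(u,v)\to\begin{cases}(K_1,0)&\text{in }\{|x|\le(s_*-\ep)t\},\\ (0,K_2)&\text{in }\{(s_*+\ep)t\le|x|\le(k_2-\ep)t\}.\end{cases}
\]
\end{itemize}
\end{theo}

This is the picture observed in \cite{KLSD}. An exceptional set cannot be avoided, since the locked solutions of \cite{DW2} satisfy none of (O), (U), (V). For radial solutions we prove that locking is exceptional with respect to $\mu_1$, $\mu_2$ or the initial data, for every fixed $a$.

\begin{theo}\label{C}
Let $N\ge1$ and let \eqref{sup} hold. Consider two classical radial solutions of \eqref{P}, whose ranges are balls centered at the origin, with the same $a_i,b_i,c_i,d_i$ and with
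\[
u_0\le\tilde u_0,\qquad v_0\ge\tilde v_0,\qquad\mu_1\le\tilde\mu_1,\qquad\mu_2\ge\tilde\mu_2 .
\]
If these are not all identities, then at most one of the two solutions is locked.
\end{theo}

In particular, with everything else fixed, \eqref{lock} holds for at most one value of $\mu_1$, and for at most one value of $\mu_2$. This proves the conjecture of Du and Wu.

Theorem \ref{A} needs no regularity of the free boundaries. The key fact is that if $a\prec\tilde a$, then the solution for $\tilde a$ dominates all small rotations and parabolic dilations of the solution for $a$. At distance of order $t$ these maps move points by an amount of order $t$. Hence $\sigma_1$ and $\sigma_2$ are strictly monotone in $a$, in opposite directions, wherever they are positive. Moreover, the tip of a finger for $a$ produces a large populated ball for $\tilde a$. From such a ball the species that is ahead travels around the other along a logarithmic spiral.

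Several of these ideas have precedents. Encircling along a spiral, and the removal of exceptional parameters by monotonicity, are used by H\"aggstr\"om and Pemantle \cite{HP} for the two-type Richardson model. Sharp thresholds for scalar equations were obtained through parabolic rescaling by Zlato\v s \cite{Z}, and through small translations by Du and Matano \cite{DM}. Lemma \ref{strong} adapts a standard argument for the obstacle problem \cite{C}. For two invaders without free boundaries, where exponential tails can change the speeds, see \cite{GL,Guo,PWZ}.

Section 2 collects basic facts about weak solutions. Section 3 proves the comparison with rotations and dilations. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 4, 5 and 6, respectively.

\section{Weak solutions}

Put $\ell_i=d_i/\mu_i$. Following \cite{DG2}, we write \eqref{P} in enthalpy form:
\begin{equation}\label{E}
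\left\{\begin{array}{ll}
P_t=d_1\Delta P_++f_1(P_+,Q_+),&\quad P(0)=u_0-\ell_1\chi_{\{u_0=0\}},\\
Q_t=d_2\Delta Q_++f_2(P_+,Q_+),&\quad Q(0)=v_0-\ell_2\chi_{\{v_0=0\}}.
\end{array}\right.
\end{equation}
Such equations and inequalities are always meant in the sense of distributions, for bounded functions that are weak-$*$ continuous in $t$. A solution of \eqref{P} is a pair $(u,v)=(P_+,Q_+)$ of continuous functions, with bounded supports on bounded time intervals, such that \eqref{E} holds. Note that $\mu_1,\mu_2$ enter only through the initial values.

Suppose that $z\ge0$ is regular up to the boundary of $\{z>0\}$, and that this boundary is smooth and has outer normal velocity $V$. Then the enthalpy $Z=z-\ell_1\chi_{\{z=0\}}$ satisfies
\[
Z_t-d_1\Delta Z_+=(z_t-d_1\Delta z)\chi_{\{z>0\}}+(\ell_1V-d_1|\nabla z|)\,dS,
\]
where $dS$ is surface measure on the boundary. So classical solutions, subsolutions and supersolutions give weak ones. We use this without further comment.

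Existence is standard. The operator $e\mapsto-d_i\Delta(e-\ell_i)_+$ generates an order-preserving contraction semigroup in $L^1(\R^N)$ \cite{BC}. After truncation at a large level $M$ the reaction terms are Lipschitz on $L^1\times L^1$, so the contraction principle gives a global solution $(P+\ell_1,Q+\ell_2)$. For large $R$ and small $\rho$, the function $M[1-(1-\xi_+/\rho)_+^2]$ with $\xi=R+2\mu_iMt/\rho-|x|$ is an upper barrier for the $i$-th species. It bounds the densities and their supports. Continuity of $u,v$ follows from \cite{DiB}. Uniqueness follows from the next lemma.

We call $(P,Q)$ a \emph{lower solution} if the first equation in \eqref{E} holds with $\le$ and the second with $\ge$. For an \emph{upper solution} the inequalities are reversed.

\begin{lem}[Comparison principle]\label{comp}
Let $B$ be a ball, and let $(P,Q)$ be a lower solution and $(\tilde P,\tilde Q)$ an upper solution in $[t_0,t_1]\times B$. Suppose that $P\le\tilde P$ and $Q\ge\tilde Q$ at $t=t_0$, and that $P_+\le\tilde P_+$ and $Q_+\ge\tilde Q_+$ near $[t_0,t_1]\times\partial B$. Then $P\le\tilde P$ and $Q\ge\tilde Q$ in $[t_0,t_1]\times B$. The analogous statement holds for the single equation $P_t=d\Delta P_++P_+(q(t,x)-bP_+)$ with $q$ bounded and $b\ge0$.
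\end{lem}

\begin{proof}
We use the classical duality method. Suppose first that $z_t\le\Delta(Az)+F$, where $z,A,F$ are bounded, $A\ge0$, and $Az\le0$ near $\partial B$. We claim that
\begin{equation}\label{L1}
\int_Bz_+(t)\le\int_Bz_+(t_0)+\int_{t_0}^t\!\int_BF_+ .
\end{equation}
Choose smooth $A_n\ge1/n$ with $\|(A-A_n)/\sqrt{A_n}\|_{L^2}\to0$. Solve $\zeta_t+A_n\Delta\zeta=0$ backward from time $t$, with zero boundary values and a smooth final value $\zeta^*$ that vanishes on $\partial B$ and satisfies $0<\zeta^*\le1$ in $B$. Then $0<\zeta\le1$ in $B$ and $\iint A_n|\Delta\zeta|^2\le\frac12\int|\nabla\zeta^*|^2$.

Test with $G(\zeta)$, where $G$ is smooth and convex, $G=0$ on $[0,\eta]$ and $G'=1$ on $[2\eta,\infty)$. For small $\eta$ the term $AzG''(\zeta)|\nabla\zeta|^2$ is supported near $\partial B$, so it is nonpositive. Letting $\eta\to0$ gives
\[
\int_Bz(t)\zeta^*\le\int_Bz_+(t_0)+\iint F_++\|z\|_\infty\iint|A-A_n||\Delta\zeta| .
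\]
Let $n\to\infty$ and then $\zeta^*\to\chi_{\{z(t)>0\}}$ to obtain \eqref{L1}.

Now put $z_1=P-\tilde P$ and $z_2=\tilde Q-Q$. Then $P_+-\tilde P_+=A_1z_1$ and $\tilde Q_+-Q_+=A_2z_2$ with $0\le A_i\le1$, and
\[
(z_i)_t\le d_i\Delta(A_iz_i)+\alpha_{i1}z_1+\alpha_{i2}z_2,
\]
where the $\alpha_{ij}$ are bounded and $\alpha_{12},\alpha_{21}\ge0$. Apply \eqref{L1} to $e^{Ct}z_i$ with $C\ge\max_j\|\alpha_{jj}\|_\infty$, add, and use Gronwall's inequality. The scalar case is the same.
\end{proof}

When we do not specify $B$, we take it large enough to contain the relevant supports. Comparison with spatially constant functions gives
\begin{equation}\label{bounds}
P\ge-\ell_1,\quad Q\ge-\ell_2,\quad\limsup_{t\to\infty}\|u(t)\|_\infty\le K_1,\quad\limsup_{t\to\infty}\|v(t)\|_\infty\le K_2 .
\end{equation}
In the open set $\{u>0\}$, $u$ solves a linear parabolic equation with bounded coefficients. Integration of \eqref{E} in time shows that $W(x)=\int_{t_0}^tu(\tau,x)\,d\tau$ satisfies
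\begin{equation}\label{W}
d_1\Delta W=P(t)-P(t_0)-\int_{t_0}^tf_1(u,v)\,d\tau .
\end{equation}
In particular $W\in W^{2,p}_{loc}\cap C^1$ for all $p<\infty$.

Let $\Lambda_\rho$ and $\Theta_\rho$ be the principal Dirichlet eigenvalue and eigenfunction of $-\Delta$ in $B_\rho$, with $\max\Theta_\rho=1$ and $\Theta_\rho=0$ outside $B_\rho$. The next lemma, like the other statements about $u$ in Sections 2--4, has a counterpart for $v$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] If $u(t_0,\cdot)\ge\eta$ in $B_\rho(x_0)$, then $u(t,x_0)\ge\eta e^{-C_\rho(t-t_0)}$ for $t\ge t_0$. Hence $\Omega_1(t)$ is nondecreasing in $t$, and $P(t)=-\ell_1$ outside $\ol{\Omega_1(t)}$.
\item[(ii)] There is $c_0>0$ such that, if $\rho\le1$, $x_0\in\Omega_1(t)$ and $B_\rho(x_0)\cap\Omega_1(t_0)=\emptyset$, then $\max_{\ol B_\rho(x_0)}\int_{t_0}^tu\,d\tau\ge c_0\rho^2$.
\item[(iii)] $\ol{\Omega_1(0)}\subset\Omega_1(t)$ for every $t>0$.
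\item[(iv)] If $R_1$ is bounded, then $u$ vanishes.
\end{itemize}
\end{lem}

\begin{proof}
Put $q=a_1-b_1u-c_1v$.

(i) Compare with $\eta e^{-C_\rho(t-t_0)}\Theta_\rho(x-x_0)$, where $C_\rho=d_1\Lambda_\rho+\|q\|_\infty$. Outside $\ol{\Omega_1(t)}$ we then have $P_t=0$ up to time $t$.

(ii) By (i), $\{W>0\}=\Omega_1(t)$. By \eqref{W}, $d_1\Delta W\ge\ell_1-a_1W$ in $D=B_\rho(x_0)\cap\{W>0\}$. If $W\le\ell_1/(2a_1)$ in $D$, then $W-\ell_1|x-x_0|^2/(4Nd_1)$ is subharmonic in $D$ and positive at $x_0$. Its maximum is therefore positive and is attained on $\partial B_\rho(x_0)$. So $c_0=\min\{\ell_1/(2a_1),\ell_1/(4Nd_1)\}$ works.

(iii) Let $x_0\in\partial\Omega_1(0)\cap\partial B$ for a ball $B\subset\Omega_1(0)$, and take $t_0=0$. By Hopf's lemma for the Dirichlet problem in $B$, $W\ge c\,{\rm dist}(\cdot,\partial B)$ in $B$. As $W$ is nonnegative and $C^1$ in $\R^N$, this forces $W(x_0)>0$.

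(iv) Take $\zeta=e^{\nu x_1}$ with $d_1\nu^2\ge1+\|q\|_\infty$. Then $\frac d{dt}\int(P+\ell_1)\zeta\ge\int u\zeta$. The integral on the left is bounded, so $\int_0^\infty\!\int u<\infty$. Comparison with the heat equation gives $\|u(t)\|_\infty\le C\int_{t-2}^{t-1}\int u\to0$.
\end{proof}

We shall use the following known results on radial solutions.

\begin{prop}\label{known}
For all sufficiently large $L$ and all $\eta,M>0$ the following hold.
\begin{itemize}
\item[(i)] {\rm(\cite{DG1,DMZ})} Let $w$ solve the one-species problem, that is, \eqref{P} with $v\equiv0$, with $w(0)=\eta\Theta_L$. Then its range is a ball whose radius is $(k_1+o(1))t$, and $w\to K_1$ uniformly in $\{|x|\le\gamma t\}$ for every $\gamma<k_1$.
\item[(ii)] {\rm(\cite[Theorem 4.4]{DL2}, \cite[Theorem 1.1 and Remark 3.4]{DWZ})} Assume \eqref{sup}. Let $(w,z)$ solve \eqref{P} with $\Omega_2(t)\equiv\R^N$, $w(0)=\eta\Theta_L$ and $z(0)\equiv M$. Then $(w,z)\to(K_1,0)$ uniformly in $\{|x|\le\gamma t\}$ for every $\gamma<s_*$.
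\end{itemize}
\end{prop}

By (i) and comparison, $\sigma_i\le k_i$. For each $a$ we fix $L=L(a)$ so large that (i) applies to both species, (ii) applies if \eqref{sup} holds, and
\begin{equation}\label{L}
d_i\Lambda_L\le a_i/2,\qquad i=1,2 .
\end{equation}

\section{Separation of solutions}

In this section $a\prec\tilde a$. The corresponding solutions $(u,v)$ and $(\tilde u,\tilde v)$ have the same initial data, and a tilde marks all quantities that belong to $\tilde a$. By Lemma \ref{comp}, $P\le\tilde P$ and $Q\ge\tilde Q$. We first make these inequalities strict up to the free boundaries.

\begin{lem}\label{strong}
We have $\tilde u(1,\cdot)>u(1,\cdot)$ on $\ol{\Omega_1(1)}$, and $v(1,\cdot)>\tilde v(1,\cdot)$ on $\ol{\tilde\Omega_2(1)}$.
\end{lem}

\begin{proof}
By symmetry it is enough to prove the first statement.

{\bf Step 1.} The interior. Choose $\theta>0$ with $\theta(1+b_1\|u\|_\infty)\le\tilde a_1-a_1$, and put $\kappa(t)=1+\theta t$. Since $\theta P\le\theta\kappa u$ and $v\ge\tilde v$, for $0\le t\le1$ we have
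\[
(\kappa P)_t-d_1\Delta(\kappa u)\le\kappa u(\theta+a_1-b_1u-c_1v)\le\kappa u(\tilde a_1-c_1\tilde v-b_1\kappa u).
\]
The scalar comparison principle gives
\begin{equation}\label{mult}
\tilde u\ge(1+\theta t)u\qquad(0\le t\le1).
\end{equation}

{\bf Step 2.} The free boundary. It remains to rule out a point $x_0\in\ol{\Omega_1(1)}$ with $\tilde u(1,x_0)=0$. By Lemma \ref{basic}(iii), such a point is not in $\ol{\Omega_1(0)}$. By Lemma \ref{basic}(ii) and the boundedness of $u$, there are $\rho,t_0>0$ with $u=0$ in $[0,t_0]\times B_{2\rho}(x_0)$. Put $W=\int_0^1u\,dt$, $\tilde W=\int_0^1\tilde u\,dt$ and $\kappa_0=1+\theta t_0$. By \eqref{mult},
\[
\tilde W\ge\kappa_0W\quad\text{in }B_{2\rho}(x_0).
\]
Fix $\ep,\gamma>0$ with $\kappa_0(\ell_1-\ep)-(\ell_1+\ep)=2Nd_1\gamma$. The continuous functions $\tilde u(1,\cdot)$, $\tilde W$ and $W$ are zero at $x_0$. So, after decreasing $\rho$, \eqref{W} gives
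\[
d_1\Delta\tilde W\le\ell_1+\ep\ \text{ in }B_{2\rho}(x_0),\qquad d_1\Delta W\ge\ell_1-\ep\ \text{ in }B_{2\rho}(x_0)\cap\{W>0\}.
\]
Take $y_n\to0$ with $W(x_0+y_n)>0$, and set
\[
Z_n(x)=\tilde W(x)-\kappa_0W(x+y_n)+\gamma|x-x_0|^2 .
\]
For large $n$, $Z_n$ is superharmonic in $D_n=\{x\in B_\rho(x_0):W(x+y_n)>0\}$. On $\partial D_n\cap B_\rho(x_0)$ we have $Z_n\ge0$, and on $\partial B_\rho(x_0)$ we have $Z_n\ge\gamma\rho^2-o(1)>0$. But $x_0\in D_n$ and $Z_n(x_0)<0$. This contradicts the minimum principle.
\end{proof}

\begin{prop}\label{sep}
There is $\delta>0$ with the following property. Let $\lambda>0$, $\mathcal O\in SO(N)$ and $y\in\R^N$ satisfy $|\lambda-1|,|\mathcal O-I|,|y|\le\delta$. Then for all $t\ge0$ and $x\in\R^N$,
\begin{equation}\label{key}
\begin{aligned}
u(1+\lambda^2t,\lambda\mathcal Ox+y)&\le\tilde u(1+t,x),\\
v(1+\lambda^2t,\lambda\mathcal Ox+y)&\ge\tilde v(1+t,x).
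\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Let $(P^*,Q^*)(t,x)=(P,Q)(1+\lambda^2t,\lambda\mathcal Ox+y)$. This pair solves the equations in \eqref{E} with $f_i$ replaced by $\lambda^2f_i$. Since $u$ and $v$ are bounded, for small $\delta$ we have
\begin{align*}
\lambda^2(a_1-b_1u-c_1v)&\le\tilde a_1-b_1u-c_1v,\\
\lambda^2(a_2-b_2u-c_2v)&\ge\tilde a_2-b_2u-c_2v.
\end{align*}
So $(P^*,Q^*)$ is a lower solution for $\tilde a$.

If $\lambda\mathcal Ox+y\notin\ol{\Omega_1(1)}$, then $P^*(0,x)=-\ell_1\le\tilde P(1,x)$. Otherwise Lemma \ref{strong} and uniform continuity give $\tilde u(1,x)>u(1,\lambda\mathcal Ox+y)$, provided $\delta$ is small, and again $P^*(0,x)\le\tilde P(1,x)$. In the same way $Q^*(0,\cdot)\ge\tilde Q(1,\cdot)$. Now apply Lemma \ref{comp}.
\end{proof}

\begin{lem}\label{cons}
Let $L>0$ be arbitrary.
\begin{itemize}
\item[(i)] $\tilde\sigma_1\ge(1+\delta)\sigma_1$ and $\tilde\sigma_2\le(1-\delta)\sigma_2$.
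\item[(ii)] If $R_1$ is unbounded, then $\tilde\Omega_1(t)$ contains a closed ball of radius $L$ for large $t$.
\item[(iii)] If $0<\beta<\sigma_1$, there are $c>0$, $\tau_n\to\infty$ and $z_n\in\R^N$ such that
\[
|z_n|\ge\beta\tau_n,\qquad\tilde u(\tau_n,\cdot)\ge c/\tau_n\ \text{ in }B_L(z_n).
\]
\end{itemize}
Statements {\rm(ii)} and {\rm(iii)} also hold with $\tilde v$ in place of $u$ and $v$ in place of $\tilde u$.
\end{lem}

\begin{proof}
In this proof we measure time from $t=1$, which does not affect the statements.

(i) By \eqref{key}, $\tilde R_1(t)\ge R_1(\lambda^2t)/\lambda$ and $\tilde R_2(t)\le R_2(\lambda^2t)/\lambda$. Divide by $t$, and take $\lambda=1+\delta$ and $\lambda=1-\delta$, respectively.

(ii) Let $u(t',z)>0$ with $|z|$ large. For each $x\in\ol B_L(z)$ we can choose $\lambda,\mathcal O$ with
\[
\lambda\mathcal Ox=z,\qquad|\lambda-1|+|\mathcal O-I|\le C/|z|,
\]
where $C$ depends only on $L$ and $N$. Varying $y$ in \eqref{key} gives
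\begin{equation}\label{fat}
\tilde u(t'/\lambda^2,\cdot)\ge u(t',z)\quad\text{in }B_{\delta/2}(x).
\end{equation}
As ranges do not shrink, $\ol B_L(z)\subset\tilde\Omega_1(2t')$.

(iii) Take $t_n\to\infty$ and $x_n\in\Omega_1(t_n)$ with $|x_n|/t_n\to\sigma_1$. By Lemma \ref{basic}(ii) there are $t_n'\le t_n$ and $z_n\in\ol B_1(x_n)$ with $u(t_n',z_n)\ge c_0/t_n$. Since $|z_n|\le R_1(t_n')\le C(1+t_n')$, the numbers $t_n$, $t_n'$ and $|z_n|$ are comparable. Apply \eqref{fat} at $(t_n',z_n)$. The times $t_n'/\lambda^2$ differ from $t_n'$ by at most a constant $C_1$. By Lemma \ref{basic}(i), $\tilde u(t_n'+C_1,\cdot)\ge c/t_n$ in $B_L(z_n)$. So $\tau_n=t_n'+C_1$ works for large $n$.

The last assertion follows by interchanging the two species, which reverses $\prec$.
\end{proof}

\section{The leading front}

In this section we prove Theorem \ref{A}. We first show that the competitors cannot hold each other to sublinear growth once one of them occupies a large ball.

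\begin{lem}\label{linear}
If $\Omega_1(t)$ or $\Omega_2(t)$ contains a closed ball of radius $L=L(a)$ at some time, then $\sigma_1+\sigma_2>0$.
\end{lem}

\begin{proof}
Call $(t,x)$ \emph{$\eta$-occupied} if $u(t,\cdot)\ge\eta$ on $\ol B_L(x)$ or $v(t,\cdot)\ge\eta$ on $\ol B_L(x)$. We claim that there are $\eta_0>0$ and, for each $\eta>0$, a number $T=T(\eta)$ with the following property. If $(t_0,x_0)$ is $\eta$-occupied, then for some $t_1\in[t_0+1,t_0+T+1]$ every point $(t_1,x)$ with $|x-x_0|\le L$ is $\eta_0$-occupied. Iterating the claim along a ray proves the lemma.

We may assume that $x_0=0$ and $u(t_0,\cdot)\ge\eta$ on $\ol B_L$. The constants $c,c',C$ below do not depend on $\eta,T,t_0,x_0$. Let $\Theta=\Theta_L/\|\Theta_L\|_2$. Integration by parts gives $\int\Theta^2\Delta u/u\ge-\int|\nabla\Theta|^2$. So by \eqref{L},
\[
\frac d{dt}\int_{B_L}\Theta^2\ln u\ge\frac{a_1}2-C\int_{B_L}(u+v).
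\]
As $u$ is bounded, it follows that $\int_{t_0}^{t_0+T}\!\int_{B_L}(u+v)\ge4cT$ when $T$ is large in terms of $\eta$. One of the two densities, call it $w$, contributes at least $2cT$.

Choose $t'$ so that $W=\int_{t_0}^{t'}w\,dt$ satisfies $\int_{B_L}W=cT$. By \eqref{W}, $\Delta W\le C(W+1)$ in $\R^N$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\[
\inf_{B_{3L}}(W+1)\ge c'\int_{B_L}W=c'cT>1
\]
if $T$ is large. Hence $w>0$ in $B_{3L}$ from time $t'$ on. There is also $t''\in[t',t_0+T]$ with $\int_{B_L}w(t'')\ge c$. The lower bound for the Dirichlet heat kernel of $B_{3L}$ now gives $w(t''+1,\cdot)\ge\eta_0$ on $\ol B_{2L}$, where $\eta_0>0$ does not depend on $\eta,T,t_0,x_0$. This proves the claim.
\end{proof}

The next lemma is the only place where we need $N\ge2$.

\begin{lem}\label{spiral}
Let $N\ge2$, $L=L(a)$ and $\beta>\sigma_2$. Suppose that there are $c>0$, $\tau_n\to\infty$ and $|z_n|\ge\beta\tau_n$ with $u(\tau_n,\cdot)\ge c/\tau_n$ in $B_L(z_n)$. Then {\rm(U)} holds.
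\end{lem}

\begin{proof}
We have $\sigma_2<\beta\le\sigma_1\le k_1$. Given small $\ep,\eta>0$, choose $\beta_0,\beta_1,\gamma$ with
\[
\sigma_2<\beta_0<\beta_1<\min\{\beta,\sigma_2+\ep\},\qquad\max\{\beta_1,k_1-\ep\}<\gamma<k_1 .
\]
For large $t$, $v=0$ in $\{|x|\ge\beta_0t\}$. Call $(t,x)$ \emph{good} if $u(t,\cdot)\ge\frac14K_1\Theta_L(\cdot-x)$.

{\bf Step 1.} A good point. By \eqref{L}, the function $(c/\tau_n)e^{a_1(t-\tau_n)/4}\Theta_L(x-z_n)$ is a subsolution of the one-species equation until its maximum reaches $K_1/4$. This happens at a time $\tau_n^*=\tau_n+O(\ln\tau_n)$. For large $n$ we have $|z_n|\ge\beta_1\tau_n^*$, and $v=0$ in $[\tau_n,\tau_n^*]\times B_L(z_n)$. Hence $(\tau_n^*,z_n)$ is good.

{\bf Step 2.} Transport along paths. Let $w$ be the one-species solution with $w(0)=\frac14K_1\Theta_L$. By Proposition \ref{known}(i) there is $T$ such that
\[
w(\tau,\cdot)\ge K_1-\eta\ \text{ in }B_{\gamma\tau+L}\qquad(\tau\ge T).
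\]
Let $B_\rho$ be the range of $w$ at time $2T$. Suppose that $(t,x)$ is good, $|x|\ge\beta_1t$, and $t$ is large. Then $v=0$ in $[t,t+2T]\times B_\rho(x)$, so $u(t+\tau,\cdot)\ge w(\tau,\cdot-x)$ for $\tau\le2T$. Therefore, if $\tau\in[T,2T]$ and $|x'-x|\le\gamma\tau$, the point $(t+\tau,x')$ is good and $u(t+\tau,x')\ge K_1-\eta$.

Fix a large $n$ and write $(\tau^*,z)=(\tau_n^*,z_n)$. Every interval of length at least $T$ splits into intervals with lengths in $[T,2T]$. Hence
\begin{equation}\label{path}
u(t,X(t))\ge K_1-\eta\qquad(t\ge\tau^*+T)
\end{equation}
along every Lipschitz path with $X(\tau^*)=z$, $|X'|\le\gamma$ and $|X(t)|\ge\beta_1t$.

{\bf Step 3.} The spiral. Let the path first move with radial speed $\beta_1$ and tangential speed at most $(\gamma^2-\beta_1^2)^{1/2}$. Since
\[
\int_0^\infty\frac{(\gamma^2-\beta_1^2)^{1/2}}{|z|+\beta_1\tau}\,d\tau=\infty,
\]
there is a time $t_1$ at which it can be at any point of the sphere of radius $r_1=|z|+\beta_1(t_1-\tau^*)$. Then let it move radially with any constant speed in $[\beta_1,\gamma]$. At time $t$ these paths cover the shell
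\[
r_1+\beta_1(t-t_1)\le|x|\le r_1+\gamma(t-t_1).
\]
For large $t$ this shell contains $\{(\sigma_2+\ep)t\le|x|\le(k_1-\ep)t\}$. Now (U) follows from \eqref{path}, \eqref{bounds} and $\sigma_1\le k_1$.
\end{proof}

\begin{prop}\label{alt}
Let $N\ge2$ and $a\prec\tilde a$.
\begin{itemize}
\item[(i)] If $\sigma_1\ge\sigma_2$ and $\sigma_1>0$ at $a$, then {\rm(U)} holds at $\tilde a$.
\item[(ii)] If $\sigma_2\ge\sigma_1$ and $\sigma_2>0$ at $\tilde a$, then {\rm(V)} holds at $a$.
\item[(iii)] If $R_1$ is unbounded at $a$, or $R_2$ is unbounded at $\tilde a$, then {\rm(V)} holds at $a$ or {\rm(U)} holds at $\tilde a$.
\end{itemize}
\end{prop}

\begin{proof}
In case (i), Lemma \ref{cons}(i) gives $\sigma_2(\tilde a)<\sigma_1(a)$. Take $\beta$ between these two numbers. By Lemma \ref{cons}(iii), Lemma \ref{spiral} applies at $\tilde a$. Case (ii) is symmetric.

For (iii), let $m=(a+\tilde a)/2$. By Lemmas \ref{cons}(ii) and \ref{linear}, $\sigma_1(m)+\sigma_2(m)>0$. So either (i) applies to $m\prec\tilde a$, or (ii) applies to $a\prec m$.
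\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $E_i$ be the set of $a$ for which $R_i$ is unbounded and neither (U) nor (V) holds. By Proposition \ref{alt}(iii), $E_1$ and $E_2$ are thin. If $a\notin E_1\cup E_2$ and neither (U) nor (V) holds, then both ranges are bounded, and (O) follows from Lemma \ref{basic}(iv). The three alternatives clearly exclude each other.
\end{proof}

\begin{rem}{\rm
Consider a segment of negative slope in the $a$-plane along which $R_1$ is unbounded. By Proposition \ref{alt}, it contains at most one point where neither (U) nor (V) holds. In the order $\prec$, the points where (V) holds come before that point and those where (U) holds come after it. Thus the transition between the two outcomes is sharp.}
\end{rem}

\section{Spreading speeds when one competitor is superior}

Throughout this section we assume \eqref{sup}; in particular $a_2<b_2K_1$. Take $M=\|v\|_\infty$ in Proposition \ref{known}(ii). Lemma \ref{comp} and \eqref{bounds} then give the following property.
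\begin{itemize}
\item[(S)] If $u(t_0,\cdot)\ge\eta>0$ in $B_L(x_0)$ and $\gamma<s_*$, then $(u,v)(t_0+t,x_0+x)\to(K_1,0)$ as $t\to\infty$, uniformly for $|x|\le\gamma t$. For fixed $\eta$ the convergence is uniform in $(t_0,x_0)$.
\end{itemize}

\begin{lem}\label{caseU}
If {\rm(U)} holds, then alternative {\rm(iii)} of Theorem \ref{B} holds.
\end{lem}

\begin{proof}
Let $\ep>0$ satisfy $\sigma_2<k_1-2\ep$. We claim that $u\to K_1$ uniformly in $\{|x|\le(k_1-2\ep)t\}$. For $|x|\le s_*t/2$ this follows from (S). For the other points put $t_0=|x|/(k_1-\ep)$. Then $t_0$ and $t-t_0$ tend to infinity with $t$. By (U), $u(t_0,\cdot)\ge K_1/2$ in $B_L(x)$ when $t$ is large. So (S), applied at $(t_0,x)$, proves the claim.

It follows that $a_2-b_2u\le-\nu<0$ in $\Omega_2(t)$ for large $t$, and hence $v\le Ce^{-\nu t}$. Since $R_2(t)\le C(1+t)$, we obtain $\int_0^\infty v(t,x)\,dt\to0$ as $|x|\to\infty$. By Lemma \ref{basic}(ii), $R_2$ is bounded.
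\end{proof}

\begin{lem}\label{caseV}
If {\rm(V)} holds, then $\sigma_1\le s_*$.
\end{lem}

\begin{proof}
The range of $v$ is bounded at each time and may have holes. So we cut off the tail of the semi-wave and compare only behind the front of $v$. A different cut-off is used in \cite{DW1}.

{\bf Step 1.} An upper solution. Let $\delta>0$, and let $(\psi,\vp,s_\delta)$ solve \eqref{sw} with $a$ replaced by $(a_1+\delta,a_2-\delta)$. For a unit vector $e$ and constants $T,\xi_*$ put
\[
\xi=s_\delta(t-T)+\xi_*-x\cdot e,\qquad\ol u=\psi(\xi),\qquad\ul v=(\vp(\xi)-\ep)_+ .
\]
We claim that for small $\ep>0$ the enthalpies of $(\ol u,\ul v)$ form an upper solution. The function $\ol u$ satisfies the Stefan condition, and if $c_1\ep\le\delta$ then
\[
\ol u_t-d_1\Delta\ol u=\psi(a_1+\delta-b_1\psi-c_1\vp)\ge f_1(\ol u,\ul v)\qquad(\xi>0).
\]
The boundary of $\{\ul v>0\}$ recedes, so it gives a term of the right sign. Put $G=a_2-\delta-b_2\psi-c_2\vp$. Where $\vp>\ep$,
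\[
f_2(\ol u,\ul v)-(\ul v_t-d_2\Delta\ul v)=(\vp-\ep)(\delta+c_2\ep)-\ep G .
\]
Since $G(\infty)<0$, there is $\xi_0$ with $G<0$ for $\xi\ge\xi_0$, and there the right side is positive. For $\xi\le\xi_0$ we have $\vp\ge\vp(\xi_0)>0$, so it is positive if $\ep$ is small. This proves the claim.

{\bf Step 2.} Comparison. Fix $\sigma_1<\beta<\gamma<k_2$. By (V) and \eqref{bounds}, we can choose $T$ so large that for $t\ge T$,
\[
R_1(t)<\beta t,\qquad u\le\frac{a_1+\delta/2}{b_1},\qquad v\ge\frac{a_2-\delta}{c_2}\ \text{ in }S(t):=\{\beta t\le|x|\le\gamma t\}.
\]
Choose $\xi_*$ with $\psi(\xi_*-\beta T)\ge(a_1+\delta/2)/b_1$ and $\vp(\xi_*-\beta T)\le\ep$. Then the enthalpies of $(u,v)$ and $(\ol u,\ul v)$ are ordered in $B_{\beta T}$ at time $T$, and in $S(t)$ for every $t\ge T$.

Apply Lemma \ref{comp} successively on $[T+j,T+j+1]$, $j=0,1,\dots$, in the ball of radius $(\beta+\gamma)(T+j)/2$. For large $T$ the boundary of this ball stays in the interior of $S(t)$. We obtain $u\le\ol u$ for all $t\ge T$. Since $e$ is arbitrary, $R_1(t)\le s_\delta(t-T)+\xi_*$. Finally, $s_\delta\to s_*$ as $\delta\to0$.
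\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $E_3$ be the set of $a$ satisfying \eqref{sup} for which $R_1$ is unbounded but $\Omega_1(t)$ never contains a closed ball of radius $L(a)$. It is thin by Lemma \ref{cons}(ii). Let $a\notin E_1\cup E_2\cup E_3$. Case (O) of Theorem \ref{A} is (i), and case (U) gives (iii) by Lemma \ref{caseU}. So suppose that (V) holds.

If $R_1$ is unbounded, then (S) applies because $a\notin E_3$. Hence $(u,v)\to(K_1,0)$ uniformly in $\{|x|\le(s_*-\ep)t\}$ and $\liminf R_1(t)/t\ge s_*$. By Lemma \ref{caseV}, $R_1(t)/t\to s_*$. The rest of (iv) is contained in (V).

If $R_1$ is bounded, then $u$ vanishes and $\sigma_1=0$. For any small $\eta>0$, $v$ is eventually a supersolution of the one-species problem with growth rate $a_2-\eta$, and its range contains arbitrarily large balls. By Proposition \ref{known}(i) there is $\gamma>0$ such that $v\ge(a_2-2\eta)/c_2$ in $\{|x|\le\gamma t\}$ for large $t$. Together with (V) and \eqref{bounds}, this gives (ii).
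\end{proof}

\section{Locked fronts}

In this section we prove Theorem \ref{C}. Classical radial solutions exist globally by \cite{DW1}. A tilde now marks the second solution in the theorem. We say that two solutions are \emph{ordered} if
\[
u\le\tilde u,\quad v\ge\tilde v,\quad R_1\le\tilde R_1,\quad R_2\ge\tilde R_2 .
\]
They are \emph{strictly ordered} at time $t$ if, in addition, $u<\tilde u$ on $\ol{\Omega_1(t)}$ and $v>\tilde v$ on $\ol{\tilde\Omega_2(t)}$. We use the same terms for one-dimensional solutions whose ranges are half-lines $(-\infty,R_i(t))$.

\begin{lem}\label{hopf}
Let two classical solutions, radial or with half-lines as ranges, be ordered on an open time interval containing $t_0$. Suppose that $\mu_1\le\tilde\mu_1$ and $\mu_2\ge\tilde\mu_2$, and that all densities are positive in their ranges. Then the solutions are strictly ordered at $t_0$, or they coincide for $t\le t_0$.
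\end{lem}

\begin{proof}
In $\Omega_1(t)$ the nonnegative function $z=\tilde u-u$ satisfies
\begin{equation}\label{diff}
z_t-d_1\Delta z=\big(a_1-b_1(u+\tilde u)-c_1\tilde v\big)z+c_1u(v-\tilde v).
\end{equation}
Suppose that $z(t_0,\cdot)$ has a zero in $\ol{\Omega_1(t_0)}$. If the zero is on the front, then $R_1=\tilde R_1$ and $R_1'=\tilde R_1'$ at $t_0$, so $|\tilde u_r|\le|u_r|$ there. By the strong maximum principle or Hopf's lemma, $z\equiv0$ in $\Omega_1(t)$ for $t\le t_0$. Hence $R_1=\tilde R_1$ for such $t$, and \eqref{diff} gives $v=\tilde v$ in $\Omega_1(t)$. This set meets $\tilde\Omega_2(t)$, so the strong maximum principle for $v-\tilde v$ shows that the solutions coincide. The case of a zero of $v-\tilde v$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that both solutions are locked.

{\bf Step 1.} An initial separation. Since $\ell_1\ge\tilde\ell_1$ and $\ell_2\le\tilde\ell_2$, the initial enthalpies are ordered, and so are the solutions. If they coincided on $(0,1]$, the initial data would agree. So would the $\mu_i$, because the fronts have positive speed. By Lemma \ref{hopf} the solutions are therefore strictly ordered at $t=1$. Arguing as in Proposition \ref{sep}, with translations only, we find $\ep_0>0$ such that
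\begin{equation}\label{shift}
u(t,x+y)\le\tilde u(t,x),\quad v(t,x+y)\ge\tilde v(t,x)\qquad(t\ge1,\ |y|\le\ep_0).
\end{equation}
The nonnegative numbers $\tilde R_1-R_1$ and $R_2-\tilde R_2$ have the bounded sum $(R_2-R_1)-(\tilde R_2-\tilde R_1)$. So all four fronts stay within a bounded distance of each other.

{\bf Step 2.} Limit solutions. The speeds of the fronts are bounded for $t\ge1$, by the barrier used in \cite[Theorems 2.4 and 2.5]{DL2}. After straightening each front, the $L^p$ and Schauder estimates give bounds independent of time. Thus, for any $t_n\to\infty$, the functions $(u,v,\tilde u,\tilde v)$ evaluated at time $t_n+t$ and radius $R_1(t_n)+x$ converge along a subsequence, locally uniformly and in $C^1$ up to their fronts. The fronts converge in $C^1_{loc}$.

The limit is a pair of one-dimensional solutions defined for all $t\in\R$. We keep the notation for the densities, and write $g,h,\tilde g,\tilde h$ for the limits of the shifted fronts $R_1,R_2,\tilde R_1,\tilde R_2$. Let $\mathcal H$ be the set of all such pairs. It is compact, and invariant under $(t,x)\mapsto(t+\tau,x+g(\tau))$.

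Property (S) holds for the limit solutions. Indeed they satisfy $u\le K_1$ and $v\le K_2$. We may therefore use Proposition \ref{known}(ii) with $N=1$ and $M=K_2+1$, for which $z>K_2$ at large $|x|$ on bounded time intervals, and apply Lemma \ref{comp}.

{\bf Step 3.} The fronts do not stall. We claim that $\liminf_{t\to\infty}R_1'(t)>0$. By (S), $\limsup R_1'\ge s_*$. If the claim fails, there are $t_n<t_n'$ with $t_n\to\infty$ and
\[
R_1'(t_n)=s_*/2,\qquad R_1'\le s_*/2\ \text{ on }[t_n,t_n'],\qquad R_1'(t_n')\to0 .
\]
Take a limit along $t_n$. Then $g'(0)=s_*/2$, so $u(0,\cdot)\not\equiv0$, and by Hopf's lemma $g'>0$ on $[0,\infty)$. Hence $t_n'-t_n\to\infty$, and $g'\le s_*/2$ on $[0,\infty)$. This contradicts (S). The same argument applies to $\tilde R_1$.

Consequently $c\le g',\tilde g'\le C$ throughout $\mathcal H$, with $c>0$. All four fronts tend to $+\infty$ as $t\to\infty$. So no density is identically zero at any time, and all densities are positive in their ranges.

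By compactness there is $\eta>0$ such that $u(\tau,\cdot)\ge\eta$ on $[g(\tau)-2L-1,g(\tau)-1]$, for all $\tau$ and all elements of $\mathcal H$. Given $(t,x)$ with $g(t)-x$ large, define $\tau$ by $x=g(\tau)-L-1$. Then $t-\tau\ge(g(t)-x-L-1)/C$. Applying (S) at $(\tau,x)$, and arguing in the same way for the second solution, we obtain
\begin{equation}\label{back}
(u,v),\ (\tilde u,\tilde v)\to(K_1,0)\quad\text{as }x-g(t)\to-\infty,
\end{equation}
uniformly in $t$ and over $\mathcal H$.

{\bf Step 4.} Sliding. Let $\ep^*$ be the largest $\ep$ such that, for every element of $\mathcal H$ and every $|y|\le\ep$, the solutions $(u,v)(t,x+y)$ and $(\tilde u,\tilde v)(t,x)$ are ordered. By Step 1, $\ep_0\le\ep^*<\infty$. Taking $y=\pm\ep_0$ gives
\[
h-g\ge\tilde h-\tilde g+2\ep_0 .
\]
So no translate of the first solution coincides with the second at any time. By Lemma \ref{hopf}, the order is strict for all $|y|\le\ep^*$. By the compactness and invariance of $\mathcal H$, for each $M>0$ there is $\delta\in(0,1)$ such that the order persists in $\{x\ge g(t)-M\}$ for all $|y|\le\ep^*+\delta$.

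It remains to treat $\{x<g(t)-M\}$. For large $M$ this region lies inside all the ranges concerned. There $z_1=u(t,x+y)-\tilde u(t,x)$ and $z_2=\tilde v(t,x)-v(t,x+y)$ satisfy
\[
(z_i)_t-d_i(z_i)_{xx}=\alpha_{i1}z_1+\alpha_{i2}z_2,\qquad\alpha_{12},\alpha_{21}\ge0 .
\]
By \eqref{back}, as $M\to\infty$ the matrix $(\alpha_{ij})$ tends uniformly to
\[
\begin{pmatrix}-a_1&c_1K_1\\0&a_2-b_2K_1\end{pmatrix}.
\]
Fix $p>c_1K_1/a_1$. Since $a_2<b_2K_1$, we can fix $M$ and $\nu>0$ so that $e^{-\nu t}(p,1)$ is a supersolution of this cooperative system. With the corresponding $\delta$, we have $z_i\le0$ on $x=g(t)-M$. The $z_i$ are bounded, so the maximum principle gives $z_i\le Ce^{-\nu(t-t_0)}$ for $t\ge t_0$, with $C$ independent of $t_0$. Letting $t_0\to-\infty$ yields $z_i\le0$.

Thus the order holds everywhere for $|y|\le\ep^*+\delta$. This contradicts the definition of $\ep^*$.
\end{proof}

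\begin{rem}{\rm
Two questions are not answered here. We do not determine the behavior at the exceptional parameters; in particular we do not prove that a locked solution has a spreading speed. Also, under weak or strong competition Theorem \ref{A} gives the speed and shape of the occupied region, but not the speed of the encircled species.}
\end{rem}

\end{document}
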